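\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\vp{\varphi}
\def\vt{\vartheta}
\def\ud{\underline{d}}
\def\cD{\mathcal{D}}
\def\oP{\overline{\Psi}}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\sa{\mathsf{a}}
\def\sbb{\mathsf{b}}

\begin{document}
\begin{frontmatter}
\title{The extended Diakonov model: its general solution, and the number of spinors needed for Einstein gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the extended Diakonov model of Obukhov and Hehl, the coframe and the Lorentz connection are both tied to a primordial Dirac spinor. Its field equations have been treated only in a lowest approximation, which gave a Heisenberg equation. We find their general local solution, for commuting spinors and an {\it arbitrary} gravitational Lagrangian. Spacetime is always foliated by anti-de Sitter or flat hypersurfaces. In the first case, apart from one critical value of the spinor density, the Lagrangian places no condition on the geometry. We obtain the exact spinor equation and show that the Schwarzschild and Kerr metrics never occur. We then admit $N$ primordial spinors and impose a nondegeneracy condition of Nash type. For the Einstein--Cartan Lagrangian, nondegenerate solutions exist if and only if $N\geq4$, and locally their metrics are exactly the solutions of Einstein's vacuum equation.
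\end{abstract}

\begin{keyword}
Poincar\'e gauge theory \sep Diakonov model \sep composite coframe \sep exact solutions \sep nonlinear spinor equation
\end{keyword}
\end{frontmatter}

\section{Introduction}

Following Akama \cite{Akama}, Diakonov \cite{dd} proposed to build the coframe $\vt^\a$ of the Poincar\'e gauge theory from a primordial Dirac spinor $\Psi$ and the Lorentz connection $\Gamma^{\a\b}$. His ansatz is $\vp^\a=0$, where
\begin{equation}\label{con1}
\vp^\a:=E^\a-\ell^{-4}\vt^\a,\qquad
E^\a:=\frac i2\left(\oP\g^\a D\Psi-D\oP\g^\a\Psi\right),
\end{equation}
and $\ell$ is a length. Obukhov and Hehl \cite{OH} derived the classical field equations. They also extended the model by a second constraint $\vp^{\a\b}=0$, which makes the contortion proportional to the spin:
\begin{equation}\label{con2}
\vp^{\a\b}:=\Gamma^{\a\b}-\widetilde\Gamma^{\a\b}+\chi\,\tau^{\a\b}{}_\g\vt^\g,
\qquad \tau_{\a\b\g}:=-\frac i4\,\oP\g_{[\a}\g_\b\g_{\g]}\Psi .
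\end{equation}
Here $\widetilde\Gamma^{\a\b}$ is the Levi-Civita connection and $\chi=\pm{\rm L}^2$, with a second length $\rm L$.\footnote{Eq.~(24) of \cite{OH} gives the upper sign, Eqs.~(5) and (25) together the lower one. We allow any real $\chi$.} The Lagrangian of this {\it extended Diakonov model} is
\begin{equation}\label{L}
L=V(\vt,\Gamma)+\vp^\a\wedge\lambda_\a+\vp^{\a\b}\wedge\lambda_{\a\b},
\end{equation}
with multiplier 3-forms $\lambda_\a$, $\lambda_{\a\b}$. We let $V$ be any smooth, local, Lorentz invariant and generally covariant 4-form. This includes the general quadratic Lagrangian of \cite{OH} and the Einstein--Cartan Lagrangian
\begin{equation}\label{EC}
V_{\rm EC}=-\frac1{2\kappa}\left(a_0R^{\a\b}\wedge\eta_{\a\b}-2\Lambda\eta\right).
\end{equation}
For $V_{\rm EC}$ with $a_0=0$, the first step of an iteration led in \cite{OH}, Eq.~(39), to the Heisenberg equation
\begin{equation}\label{Heis}
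i\g^\a D_\a\Psi=G\,S_\a\g^\a\g_5\Psi,\qquad S^\a:=\oP\g^\a\g_5\Psi,
\end{equation}
with $G=3{\rm L}^2/8$.

Later work on gravity from spinors has addressed the lattice theory \cite{VD}, the physical dimension of the tetrad \cite{Volovik} and loop-induced dynamics \cite{loop}, among other topics. We know of no exact treatment of (\ref{L}). In Secs.~2--4 we solve this model locally, for all $V$ and $\chi$, and we determine when (\ref{Heis}) holds. One spinor turns out to be too few to describe gravity. In Sec.~5 we show that four suffice.

Throughout, $\Psi$ has {\it commuting} components. The classical equations require this: for Grassmann-valued $\Psi$ the form $E^\a$ is nilpotent and cannot be an invertible coframe, which (\ref{con2}) presupposes.
\medskip

\begin{footnotesize}
\noindent{\bf Notation.} We follow \cite{OH}: $g_{\a\b}={\rm diag}(1,-1,-1,-1)$, $e_\a$ is the frame dual to $\vt^\a$, $\eta=\vt^0\wedge\vt^1\wedge\vt^2\wedge\vt^3$, $\eta_\a=e_\a\rfloor\eta$, $\eta_{\a\b}=e_\b\rfloor\eta_\a$, etc., and $T^\a=d\vt^\a+\Gamma_\b{}^\a\wedge\vt^\b$. For spinors, $D=d-\frac14\Gamma^{\a\b}\g_\a\g_\b$, $\oP=\Psi^\dagger\g^0$ and $\g_5=i\g^0\g^1\g^2\g^3$. The frame indices $a,b,c$ run over $0,1,2$, and $\epsilon_{012}=\epsilon^{012}=1$. We write $[X,Y]^a:=\epsilon^a{}_{bc}X^b\wedge Y^c$ and $\nu:=\vt^0\wedge\vt^1\wedge\vt^2$. The three-dimensional Hodge operator obeys ${*\vt^a}=\frac12[\vt,\vt]^a$ and $**=1$. Note that $[[\vt,\vt],\vt]=0$. All fields are $C^\infty$, and ``locally'' means in some neighbourhood of any given point.
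\end{footnotesize}

\section{The model in the spinor frame}

Define the density $\rho\geq0$ by $\rho^2=(\oP\Psi)^2+(i\oP\g_5\Psi)^2$, and let $J^\a=\oP\g^\a\Psi$. We first show that $\rho$ has no zeros. At a zero, the Fierz identity
\[
J_\a\g^\a\Psi=\left[\oP\Psi-(\oP\g_5\Psi)\g_5\right]\Psi
\]
gives $J_\a\g^\a\Psi=0$, and hence $J_\a E^\a=0$. The $\vt^\a=\ell^4E^\a$ are linearly independent, so $J^0=\Psi^\dagger\Psi=0$. But then $E^\a=0$, a contradiction.

We can therefore use the polar form of the spinor \cite{Takabayasi,Fabbri}. There is a frame in which
\begin{equation}\label{polar}
\Psi=\sqrt\rho\;e^{-i\b\g_5/2}u,\qquad \g^0u=i\g^1\g^2u=u,\qquad u^\dagger u=1,
\end{equation}
with constant $u$ and the chiral angle $\b$. Every variation of $\Psi$ is an infinitesimal Lorentz transformation plus a variation of $\rho$ and $\b$. Thus (\ref{polar}) may be substituted into the action. In this frame
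\begin{equation}
S^\a=\rho\,\delta^\a_3,\qquad \tau_{abc}=-\frac\rho4\,\epsilon_{abc},\qquad\tau_{ab3}=0 .
\end{equation}
We split the connection and introduce three abbreviations:
\begin{gather}
\Gamma^{ab}=-\epsilon^{ab}{}_cA^c,\qquad \Gamma_3{}^a=B^a,\\
m:=\frac{2}{\ell^4\rho},\qquad q:=\frac{\chi}{2\ell^4},\qquad f:=m+\frac qm .\label{mf}
\end{gather}
Since $E^\a=\frac12S^\a d\b+\tau_{\mu\nu}{}^\a\Gamma^{\mu\nu}$, the first constraint becomes
\begin{equation}\label{c1}
\vp^a=\frac\rho2\left(A^a-m\vt^a\right),\qquad
\vp^3=\frac\rho2\left(d\b-m\vt^3\right).
\end{equation}
The antisymmetric 1-form $\vp^{\a\b}$ is linearly equivalent to the 2-form $\vp_\b{}^\a\wedge\vt^\b$, as contortion is to torsion. We find
\begin{equation}\label{c2}
\vp_\b{}^a\wedge\vt^\b=C^a-[A-m\vt,\vt]^a,\qquad \vp_\b{}^3\wedge\vt^\b=C,
\end{equation}
where
\begin{equation}\label{C}
C^a:=d\vt^a-f\,[\vt,\vt]^a-\vt^3\wedge B^a,\qquad C:=d\vt^3-\vt_a\wedge B^a .
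\end{equation}

After an invertible algebraic change of the multipliers, the constraints in (\ref{L}) are $A^a-m\vt^a$, $d\b-m\vt^3$, $C^a$ and $C$. Variation of $A^a$ only fixes the multiplier of the first of these, so we may eliminate both fields. The model is thus equivalent to
\begin{equation}\label{Lred}
L'=U(\vt,B,m)+C^a\wedge\xi_a+C\wedge\zeta+(d\b-m\vt^3)\wedge\mu ,
\end{equation}
with $U:=V|_{A=m\vt}$, multiplier 2-forms $\xi_a,\zeta$ and a multiplier 3-form $\mu$.

\section{Solution of the constraints}

Since $d\b=m\vt^3$ never vanishes, the level sets of $\b$ foliate spacetime by timelike {\it leaves}. We underline forms that are restricted to the leaves and write $\ud$ for the exterior derivative along them.

From $C^a=0$ we get $\ud\vt^a=f[\vt,\vt]^a$. Applying $\ud$ once more gives $\ud f\wedge{*\vt^a}=0$, so $f$ is constant on each leaf. A given $f$ allows at most two values of $m$, hence $m$ is constant on the leaves as well. Locally, therefore,
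\begin{equation}\label{z}
\vt^3=dz,\qquad m=m(z),\qquad \b'=m,
\end{equation}
where the prime is $d/dz$. Now $C=0$ reads $\vt_a\wedge B^a=0$. By Cartan's lemma,
\begin{equation}\label{structure}
d\vt^a=f[\vt,\vt]^a+dz\wedge B^a,\qquad B^a=k^a{}_b\vt^b,\qquad k_{ab}=k_{ba}.
\end{equation}
It follows that $\vt_a\wedge d\vt^a=6f\nu$, $\;d\nu=\tr k\;dz\wedge\nu$, and $d\vt_a\wedge d\vt^a=4f\tr k\;dz\wedge\nu$. The exterior derivative of the first relation then yields
\begin{equation}\label{trace}
3f'+f\tr k=0 .
\end{equation}
Along a curve transverse to the leaves this is a linear homogeneous equation for $f$. So $f$ vanishes either nowhere or identically.

{\it Branch I, $f\neq0$.} On each leaf the forms $f\vt^a$ obey the Maurer--Cartan equations $d\omega^a=[\omega,\omega]^a$ of a left-invariant coframe $\omega^a$ on $SL(2,\mathbb R)$. The metric $\omega_a\otimes\omega^a$ is that of AdS$_3$ with unit radius; let $*_0$ be its Hodge operator. By the Frobenius theorem there are local diffeomorphisms from the leaves to the group that carry $f\vt^a$ to $\omega^a$ and depend smoothly on $z$. We use them as coordinates. Then
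\begin{equation}\label{solI}
\vt^a=\frac{1}{f(z)}\left(\omega^a+h^a\,dz\right),\qquad\vt^3=dz,
\end{equation}
with some functions $h^a$. Such a coframe satisfies the first equation of (\ref{structure}), with
\[
\underline B^a=-f^{-1}\left(f'\vt^a+\ud h^a-2[\omega,h]^a\right).
\]
Only the symmetry of $k_{ab}$ is left. For the 1-form $H:=h_a\omega^a$ we have $\omega_a\wedge\ud h^a=-\ud H+2{*_0H}$ and $\omega_a\wedge[\omega,h]^a=2{*_0H}$. Hence $k_{ab}$ is symmetric if and only if
\begin{equation}\label{selfdual}
\ud H+2\,{*_0H}=0 .
\end{equation}
This is the {\it linear} equation of a self-dual massive vector field \cite{TPN} on a fixed AdS$_3$, and $z$ enters only as a parameter. It has infinitely many independent solutions. For example, in Poincar\'e coordinates with metric $(dx^+dx^--dy^2)/y^2$ one has $*_0dx^+=\pm y^{-1}dy\wedge dx^+$, according to orientation, and $H=F(x^+,z)\,y^{\mp2}dx^+$ is a solution for any $F$.

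{\it Branch II, $f=0$.} This requires $\chi<0$ and $m=\sqrt{-q}$. The $\vt^a$ are closed on the leaves, so $\vt^a=dx^a+h^adz$ and $k_{ab}=-\partial_bh_a$. Symmetry of $k_{ab}$ means that, for some function $\phi(x,z)$,
\begin{equation}\label{solII}
\vt^a=dx^a+\partial^a\phi\,dz,\qquad\vt^3=dz .
\end{equation}

Each step can be reversed, and we have shown the following.

\medskip\noindent{\bf Result 1.} {\it Locally, up to Lorentz and coordinate transformations, the solutions of $\vp^\a=\vp^{\a\b}=0$ consist of the spinor (\ref{polar}) with $\rho=2/(\ell^4m)$ and $\b=\int m\,dz$, the connection determined by (\ref{con2}), and one of two coframes:}
\begin{itemize}
\item[I.] {\it the coframe (\ref{solI}), with any $m(z)>0$ such that $m^2\neq-q$ and any $z$-dependent solution of (\ref{selfdual});}
\item[II.] {\it for $\chi<0$, the coframe (\ref{solII}), with $m=\sqrt{-q}$ and any $\phi(x,z)$.}
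\end{itemize}

\section{Field equations}

We now ask which of these configurations admit multipliers. Define the variational derivatives of $U$ by
\[
\delta U=\delta\vt^a\wedge P_a+\delta\vt^3\wedge P+\delta B^a\wedge Q_a+\delta m\,Q+d(\dots).
\]
On a configuration of Result 1 they are known forms. Variation of (\ref{Lred}) with respect to $\vt^a$, $\vt^3$, $B^a$, $m$ and $\b$ gives
\begin{align}
\mathcal E_a:=P_a+d\xi_a-2f[\vt,\xi]_a-B_a\wedge\zeta&=0,\label{F1}\\
P+d\zeta-B^a\wedge\xi_a-m\mu&=0,\label{F2}\\
Q_a+dz\wedge\xi_a+\vt_a\wedge\zeta&=0,\label{F3}\\
Q-(1-q/m^2)\,[\vt,\vt]^a\wedge\xi_a-dz\wedge\mu&=0,\label{F4}\\
d\mu&=0.\label{F5}
\end{align}
We decompose each form as $X=\underline X+dz\wedge X_\perp$, with both parts expanded in the $\vt^a$, and put $v:=\zeta_\perp$ and $n_a:=\xi_{a\perp}$. On the leaves we use the metric connection $\cD:=\ud-2f[\vt,\,\cdot\,]$. By (\ref{structure}) and the Jacobi identity,
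\begin{equation}\label{flat}
\cD^2=0,\qquad\cD\vt^a=-2f\,{*\vt^a},\qquad\cD[\vt,\vt]^a=0 .
\end{equation}
The system can be solved in five steps.

(i) Equation (\ref{F2}) defines $\mu$. Equation (\ref{F3}) is equivalent to
\begin{equation}\label{alg}
\vt_a\wedge\underline\zeta=-\underline Q_a,\qquad
\underline\xi_a=\vt_a\wedge v-Q_{a\perp}.
\end{equation}
This determines $\underline\zeta$ and $\underline\xi_a$. The remaining unknowns are $v$ and $n_a$.

(ii) By (\ref{flat}), $\cD(\vt_a\wedge v)=-\vt_a\wedge(\ud v+2f{*v})$. Therefore $\underline{\mathcal E}_a=0$ is equivalent to
\begin{equation}\label{v}
\ud v+2f\,{*v}=j,\qquad
\vt_a\wedge j:=\underline P_a-\cD Q_{a\perp}-B_a\wedge\underline\zeta ,
\end{equation}
where $j$ is a known 2-form.

On branch I this equation is always solvable. Let $\Box:=({*\ud})^2-\ud{*\ud*}$ be the wave operator on the 1-forms of a leaf. If $(\Box-4f^2)w={*j}$, then
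\[
v=({*\ud}-2f)\,w-\frac1{2f}\,\ud{*\ud{*w}}
\]
satisfies (\ref{v}). In the coordinates (\ref{solI}), $\Box-4f^2$ is $f^2$ times a normally hyperbolic operator that does not depend on $z$. On a small globally hyperbolic domain such an operator has a retarded Green operator \cite{BGP}. Applied to a cut-off source, it gives a local solution $w$ that is smooth in $z$ as well.

On branch II, (\ref{v}) is locally solvable if and only if $\ud j=0$. To interpret this, vary $\phi$ in (\ref{solII}) and put $Y^a=\partial^a\delta\phi$. Then $\delta\vt^a=Y^adz$ and $\delta B^a=-\partial_bY^a\vt^b+k^a{}_bY^bdz$. With (\ref{alg}) and partial integration we obtain
\[
\delta\!\int U=\int dz\wedge Y^a\vt_a\wedge j=-\int\delta\phi\;dz\wedge\ud j .
\]
So $\ud j=0$ is the Euler--Lagrange equation of $V$ within the family (\ref{solII}).

(iii) The rest of (\ref{F1}) has the form $\mathcal E_{a\perp}=Z_a-\cD n_a=0$, where $Z_a$ is now known. Its integrability condition is a Noether identity. Indeed, let $Y=Y^ae_a$ have compact support. Its Lie derivative annihilates $\vt^3$, $m$ and $\b$, and it maps $\vt^a$ to $\cD Y^a$ modulo $dz$. The constraints, (\ref{F3}) and $\underline{\mathcal E}_a=0$ already hold. Invariance of $\int L'$ therefore reduces to
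\[
\int\cD Y^a\wedge dz\wedge\mathcal E_{a\perp}=0 .
\]
Thus $\cD Z_a=\cD\mathcal E_{a\perp}=0$. Since $\cD$ is flat, the Poincar\'e lemma provides $n_a$. We are still free to add $\cD Y_a$, with any functions $Y_a$.

(iv) Because $B^a\wedge\vt_a=0$, the form $\underline\mu$ contains neither $v$ nor $n_a$. Equation (\ref{F4}) becomes
\begin{equation}\label{last}
(1-q/m^2)\,[\vt,\vt]^a\wedge n_a=\mathcal H\,\nu ,
\end{equation}
where the known function $\mathcal H$ is given by
\begin{equation}\label{H}
\mathcal H\,\nu:=Q_\perp-\frac1m\left(\underline P+\ud\,\underline\zeta+B^a\wedge Q_{a\perp}\right).
\end{equation}
Adding $\cD Y_a$ to $n_a$ changes $[\vt,\vt]^a\wedge n_a$ by $2\,\ud(Y_a{*\vt^a})$, and locally this is an arbitrary 3-form on the leaves. Hence (\ref{last}) is solvable exactly when $\mathcal H$ is a smooth multiple of $m^2-q$. This is no condition where $m^2\neq q$, in particular on branch II.

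(v) With all other equations satisfied, invariance under an arbitrary compactly supported vector field $Y$ gives $\int(Y\rfloor d\b)\,d\mu=0$. As $d\b\neq0$, (\ref{F5}) follows.

Together with Result 1, this gives the general local solution.

\medskip\noindent{\bf Result 2.} {\it Let $V$ be arbitrary. A configuration of branch I extends locally to a solution of all field equations of (\ref{L}) if and only if $\mathcal H$ is a smooth multiple of $m^2-q$. Thus, wherever $m^2\neq q$, every such configuration is a solution for every $V$. A configuration of branch II extends locally if and only if $\phi$ obeys the single equation $\delta\!\int V/\delta\phi=0$.}
\medskip

For $V_{\rm EC}$ the last condition is empty. On branch II, $\eta$ is the coordinate volume form and the torsion is axial with constant norm. Up to exact forms, $V_{\rm EC}$ is then a constant-coefficient combination of $\eta$ and $[(\tr k)^2-\tr k^2]\eta$. The latter is itself exact for $k_{ab}=-\partial_a\partial_b\phi$.

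Consider the case iterated in \cite{OH}, $V=\Lambda\eta/\kappa$ with $\Lambda\neq0$. Here $P_a=(\Lambda/\kappa)\,dz\wedge{*\vt_a}$, $P=-(\Lambda/\kappa)\nu$ and $Q_a=Q=0$, so that $j=0$ and $\mathcal H=\Lambda/(\kappa m)$. The solutions are precisely the configurations of Result 1 that avoid the critical value $m^2=q$. On branch I we may take $\zeta=0$ and
\begin{equation}\label{explicit}
\xi_a=\frac\Lambda\kappa\,dz\wedge\Big(\cD Y_a-\frac{\vt_a}{2f}\Big),\qquad
\ud\,(Y_a{*\vt^a})=\frac{m\,(2m^2-q)}{m^4-q^2}\,\nu .
\end{equation}

We can now write down the exact spinor equation. For every configuration of Result 1,
\[
D\Psi=\Big[\Big(\frac{\rho'}{2\rho}-\frac{im}2\g_5\Big)dz
+\frac m4\,\epsilon_{abc}\g^a\g^b\vt^c-\frac12\,B^a\g^3\g_a\Big]\Psi .
\]
We contract with $i\g^\a e_\a\rfloor$ and use $\epsilon_{abc}\g^a\g^b\g^c=-6i\g^3\g_5$ and the symmetry of $k_{ab}$. The result is $\g^3[2m\g_5+\frac i2(\rho'/\rho+\tr k)]\Psi$. In covariant form, for any $V$,
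\begin{equation}\label{exact}
i\g^\a D_\a\Psi=\frac{S_\a\g^\a}{S_\b S^\b}
\Big(\frac4{\ell^4}\,\g_5+\frac i2\,\widetilde D_\mu S^\mu\Big)\Psi .
\end{equation}
Consequently (\ref{Heis}) holds, with a real constant $G$, if and only if
\begin{equation}\label{G}
\widetilde D_\mu S^\mu=0\qquad\hbox{and}\qquad G=-\frac{4}{\ell^4\rho^2}.
\end{equation}
On branch I we have $\widetilde D_\mu S^\mu=f^3(\rho/f^3)'$ by (\ref{trace}). There the solutions of constant density obey a Heisenberg equation {\it exactly}, but its coupling is negative and is a constant of integration. The value $G=3{\rm L}^2/8$ is attained by no solution of the constraints. With the opposite sign it would be attained only at the density $\rho^2=32/(3{\rm L}^2\ell^4)$.

\section{Can several primordial spinors restore Einstein's theory?}

The model with one spinor is not a theory of gravity. Its generic solutions ignore $V$, and we show in Appendix A that it excludes the Schwarzschild and Kerr metrics. Let us therefore take a multiplet $\Psi=(\Psi_1,\dots,\Psi_N)$ and sum all bilinears in (\ref{con1}), (\ref{con2}) and $S^\a$ over its members. We choose $V=V_{\rm EC}$ with $a_0\neq0$, and $\chi\neq0$.

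A similar problem arises in the embedding theory of Regge and Teitelboim \cite{RT}, where the metric is a composite of scalar fields. There Einstein's equation is recovered for embeddings that are free in the sense of Nash \cite{Nash}; see \cite{BDB,Willison}. We carry this idea over to spinors. We call $\Psi$ {\it free} if, at each point, the 24 vectors
\begin{equation}\label{free}
\g^\a D_\b\Psi,\qquad\g^\a\Psi,\qquad i\g^\a\g_5\Psi
\end{equation}
of $\mathbb C^{4N}$ are linearly independent over the reals. This condition is Lorentz invariant and open.

Variation of (\ref{L}) with respect to $\oP$ gives
\begin{equation}
\g^\a D\Psi\wedge\lambda_\a+\frac12\,\g^\a\Psi\,D\lambda_\a
-\frac\chi4\,\g^{[\a}\g^\b\g^{\g]}\Psi\;\vt_\g\wedge\lambda_{\a\b}=0 .
\end{equation}
This is a real linear relation among the vectors (\ref{free}). For free $\Psi$ it implies
\begin{equation}\label{lam0}
\lambda_\a=0,\qquad\vt_{[\g}\wedge\lambda_{\a\b]}=0 .
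\end{equation}
Variation of $\Gamma^{\a\b}$, combined with (\ref{con2}), then yields
\[
\lambda_{\a\b}=\frac{a_0}{2\kappa}\,T^\g\wedge\eta_{\a\b\g}
=-\frac{a_0\chi}{\kappa}\,\tau_{\a\b\g}\,\eta^\g .
\]
By (\ref{lam0}) we conclude that $\tau_{\a\b\g}=0$. Thus $S^\a$, the torsion and all multipliers vanish, and variation of $\vt^\a$ leaves Einstein's vacuum equation
\begin{equation}\label{Einstein}
a_0\,\widetilde R^{\b\g}\wedge\eta_{\a\b\g}=2\Lambda\,\eta_\a .
\end{equation}

Counting dimensions in (\ref{free}) gives $N\geq3$, but three spinors are not enough. Consider the nonzero real functional $X\mapsto\Re(\oP\g_5X)$. On the vectors (\ref{free}) it takes the values $-\frac12D_\b S^\a$, $-S^\a$ and $0$. These vanish on a free solution. Hence $24\leq8N-1$, that is, $N\geq4$.

Conversely, we prove in Appendix B that every Lorentzian metric is induced through (\ref{con1}) by a free multiplet with $S^\a=0$ and $\Gamma=\widetilde\Gamma$. This holds locally for $N\geq4$, and globally on spin spacetimes for $N\geq12$. If the metric obeys (\ref{Einstein}), all field equations are then satisfied with vanishing multipliers. We have arrived at

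\medskip\noindent{\bf Result 3.} {\it For $V=V_{\rm EC}$ and $a_0\chi\neq0$, the model with $N$ spinors has free solutions if and only if $N\geq4$. Each free solution is torsion-free and obeys (\ref{Einstein}). For $N\geq4$, every smooth solution of (\ref{Einstein}) arises locally in this way. For $N\geq12$ it does so globally, provided spacetime has a spin structure.}
\medskip

The last three statements also hold for Diakonov's original model with $N$ spinors. There $\lambda_{\a\b}$ is absent, and $\lambda_\a=0$ leaves the vacuum Einstein--Cartan equations.

\section{Discussion}

The rigidity of the one-spinor model has a simple origin. A spinor with $\rho>0$ amounts to a frame and two scalars. In that frame Diakonov's ansatz prescribes half of the connection, $A^a=m\vt^a$. The second constraint expresses the same forms through $d\vt^\a$. Together they are Maurer--Cartan equations, and these fix the geometry of the leaves before any action is varied. The functions left open in Result 1 are not all gauge parameters: the profile $\rho(z)$, for instance, is a scalar given as a function of proper distance.

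Results 1 and 2 are local. Boundary conditions on the multipliers can select among the solutions. In (\ref{explicit}), for example, the choice $Y_a=0$ is possible only for $2m^2=q$.

With four or more spinors the construction of \cite{dd,OH} does achieve its classical aim. Coframe and connection are eliminated, local Lorentz covariance is kept, and the free sector reproduces vacuum general relativity. The bound $N\geq4$ is sharp for this sector. We have not classified the non-free solutions for $N\geq2$, and we do not exclude that three spinors induce all metrics non-freely. Nor have we solved Diakonov's original one-spinor model, of which Result 1 with $\chi=0$ describes only the torsion-free configurations. Finally, our results concern the classical equations. They do not decide what happens in the quantum theory of \cite{dd,VD}, where $\Psi$ is a Grassmann integration variable.

\section*{Appendix A: One spinor excludes the Kerr family}

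We show that no configuration of Result 1 is isometric, on an open set, to a Kerr metric with mass $M\neq0$ and rotation parameter $a_{\rm K}$, including $a_{\rm K}=0$. The Weyl operator of such a metric on self-dual bivectors has eigenvalues $(w,w,-2w)$, where $w$ is a real constant times $M/(r\pm ia_{\rm K}\cos\theta)^3$ \cite{Exact}.

In the spinor frame the self-dual Levi-Civita connection is $\mathcal A^a=f\vt^a+iB^a$, with curvature $\mathcal R=d\mathcal A-\frac12[\mathcal A,\mathcal A]$. The exterior derivative of (\ref{structure}) gives $\ud B=f'[\vt,\vt]+2f[\vt,B]$. Hence
\[
\underline{\mathcal R}^a=\tfrac12\,[B+if\vt,B+if\vt]^a+(f^2+if')\,[\vt,\vt]^a=:W^a{}_b\,{*\vt^b}.
\]
For a Ricci-flat metric, $W$ is the Weyl operator up to a real factor. If $k_1,k_2,k_3$ are the eigenvalues of $k$, those of $W$ are
\[
w_1=(k_2+if)(k_3+if)+2(f^2+if')
\]
and its cyclic permutations. Equation (\ref{trace}) and $\tr W=0$ give $k_1k_2+k_2k_3+k_3k_1=-3f^2$. With suitable numbering, $w_1=w_2$ gives $(k_1-k_2)(k_3+if)=0$.

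On branch I we also know that $k_1+k_2+k_3=-3f'/f$. These three equations have finitely many solutions for each $z$, so $w$ is constant on the leaves. For $a_{\rm K}\neq0$ this is impossible, because the level sets of $w$ contain no hypersurface. For $a_{\rm K}=0$ the leaves would lie in the cylinders $r={\rm const}$, which do not have constant curvature.

On branch II the matrix $W$ is real. Then $w=-\tr W^3/\tr W^2$ is real, which forces $a_{\rm K}=0$. The simple eigenvalue has a real eigenvector $n^a$. The two principal planes of the Weyl tensor are thus the span of $e_3$ and $n^ae_a$ and its orthogonal complement, and the latter is tangent to the leaves. So each leaf is made up either of symmetry spheres or of $(t,r)$ surfaces. In the first case its metric is $d\tau^2-r(\tau)^2d\Omega^2$, which is never flat. In the second case it contains totally geodesic surfaces with curvature of magnitude $2|M|/r^3$. Both cases contradict the flatness of the leaves.

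\section*{Appendix B: Free multiplets for a given metric}

We use the chiral representation, with $\sigma^\a=(1,\sigma_1,\sigma_2,\sigma_3)$. Write the two halves of the multiplet as
\[
\Psi_{\rm R}=\frac{\sa+i\sbb}{2\ell^2},\qquad i\sigma_2\Psi_{\rm L}^*=\frac{\sa-i\sbb}{2\ell^2},
\]
where $\sa$ and $\sbb$ are complex $2\times N$ matrices whose columns are right-handed spinors. With $w^\a:=\tr(\sigma^\a\sa\sbb^\dagger)$ one finds
\begin{equation}\label{ab}
\ell^4S^\a=\Im w^\a,\qquad
\ell^4E^\a=\Re\tr(\sigma^\a D\sa\,\sbb^\dagger)-\tfrac12D\Re w^\a .
\end{equation}
If $S^\a=0$, the connection drops out of $E^\a$. A real linear relation among the vectors (\ref{free}) takes the form
\begin{equation}\label{rel}
\mathsf H^\b D_\b\sa+\mathsf G\,\sa=0,\qquad \mathsf H^\b D_\b\sbb+\mathsf G\,\sbb=0,
\qquad \mathsf H^\b:=c_\a{}^\b\sigma^\a,
\end{equation}
with real $c_\a{}^\b$ and a complex $2\times2$ matrix $\mathsf G$. Freeness means that (\ref{rel}) forces $c=0$ and $\mathsf G=0$.

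{\it Global construction, $N\geq12$.} The rows of $\sa$ and $\widetilde D_\b\sa$ form a complex $10\times N$ matrix. The matrices of rank less than 10 make up finitely many submanifolds of real codimension at least $2(N-9)>4$. By Thom's jet transversality theorem, a generic global section $\sa$ has rank 10 everywhere. The equations
\[
\sa\sbb^\dagger=0,\qquad\tr(\sigma^\a\widetilde D_\b\sa\,\sbb^\dagger)=\delta^\a_\b
\]
are then a linear algebraic system for $\sbb$ that is surjective at each point, so they have a smooth global solution. By (\ref{ab}), $S^\a=0$ and $\ell^4E^\a=\vt^\a$. The first equation of (\ref{rel}) already shows that the multiplet is free.

{\it Local construction, $N=4$.} Larger $N$ follows by adding zero spinors. Let $p,s$ be complex $2\times2$ matrix functions, $y^\a$ real functions, and $\Omega>0$. Put
\begin{equation}\label{ansatz}
\sa=\sqrt\Omega\,(1,\;p),\qquad\sbb=\sqrt\Omega\,(-\mathsf Y-sp^\dagger,\;s),
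\end{equation}
with $\mathsf Y:=y^0+y^1\sigma_1+y^2\sigma_2+y^3\sigma_3$. Then $\sa\sbb^\dagger=-\Omega\mathsf Y$ is Hermitian, so $S^\a=0$, and
\begin{equation}\label{VA}
\vt^\a=\ell^4E^\a=\Omega\left[dy^\a+\Re\tr(s^\dagger\sigma^\a dp)\right].
\end{equation}
These formulas are commuting analogues of the supertwistor incidence relation \cite{Ferber} and the Volkov--Akulov 1-form \cite{VA}. In coordinates $x^i$ centred at the given point we choose
\[
y^\a=x^\a+\delta^\a_0\,\Phi(x),\qquad p=x^1\sigma_1+ix^2\sigma_2+(1+2i)\,x^3\sigma_3 .
\]
For symmetric $c^{\a\b}$, multiplication of the Pauli matrices gives
\begin{align*}
\mathsf H^\b\partial_\b p={}&-\left[c^{11}+ic^{22}+(1+2i)c^{33}\right]
+\left[c^{01}+(1-i)c^{23}\right]\sigma_1\\
&+\left[ic^{02}-2c^{13}\right]\sigma_2+\left[(1+2i)c^{03}+(1+i)c^{12}\right]\sigma_3 .
\end{align*}
Therefore, for real, symmetric and trace-free $c^{\a\b}$,
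\begin{equation}\label{lemma}
\mathsf H^\b\partial_\b p=0\quad\Longleftrightarrow\quad c^{\a\b}\propto{\rm diag}(2,1,2,-1).
\end{equation}

Let $\mathring g$ be the metric of (\ref{VA}) for $s=x^0\cdot1$, $\Omega=1$ and $\Phi=0$. It has the Minkowski value at $x=0$. Given any Lorentzian metric $\hat g$, we identify its normal coordinates with those of $\mathring g$. This achieves $\hat g_{ij}-\mathring g_{ij}=O(|x|^2)$.

We regard the ten equations $g_{\a\b}\vt^\a\otimes\vt^\b=\hat g$ as algebraic equations for the ten real unknowns $s,\Omega,\partial_0\Phi$. Linearize them at $s=0$, $\Omega=1$, $d\Phi=0$, and contract with a symmetric $c^{\a\b}$. This gives twice
\[
c^\a{}_\a\,\delta\Omega+c^{00}\,\delta(\partial_0\Phi)+\Re\tr(\delta s^\dagger\,\mathsf H^\b\partial_\b p).
\]
By (\ref{lemma}), this vanishes for all variations only if $c=0$. The linearization is thus invertible. By the implicit function theorem, $s$, $\Omega$ and $\partial_0\Phi$ are smooth functions of $\hat g_{ij}$ and $\partial_1\Phi,\partial_2\Phi,\partial_3\Phi$. A single first-order equation remains,
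\[
\partial_0\Phi=\mathcal F\big(\hat g_{ij}(x),\partial_1\Phi,\partial_2\Phi,\partial_3\Phi\big).
\]
The method of characteristics gives a smooth local solution with $\Phi=0$ on $x^0=0$. Hence (\ref{ansatz}) induces $\hat g$.

It remains to check freeness. By construction, $\mathcal F(\mathring g_{ij}(x),0,0,0)=0$. Differentiating the equation at the origin, first along $x^0=0$ and then across it, we find $\Phi=O(|x|^3)$. It follows that $s=x^0\cdot1+O(|x|^2)$. Now evaluate (\ref{rel}) at $x=0$, absorbing the connection and $d\Omega$ into $\mathsf G$. The first block of $\sa$ gives $\mathsf G=0$. The first block of $\sbb$ gives $c_{\a\b}\sigma^\a\bar\sigma^\b=0$, where $\bar\sigma^\b=(1,-\sigma_1,-\sigma_2,-\sigma_3)$; for real $c$ this says that $c$ is symmetric and trace-free. The block $p$ then gives (\ref{lemma}), and the block $s$ gives $\mathsf H^0=0$. So $c=0$. The multiplet is free at the origin, and hence in a neighbourhood of it.

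\end{document}
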